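\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Relative periods and Griffiths groups]{Relative periods and the Griffiths groups of Fano manifolds of Calabi-Yau type}
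\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A very general cubic sevenfold, quartic double fivefold, or fivefold intersection of a quadric and a cubic has a Griffiths group of infinite rank. Albano and Collino proved this in the first case. Favero, Iliev and Katzarkov proved it in the other two, and related all three groups to noncommutative Calabi-Yau threefolds. We give a short proof of their theorem which treats the three families together and uses no infinitesimal invariants. The Abel-Jacobi invariants of the cycles are critical values of relative periods, and one second derivative shows that these critical values span an infinite-dimensional space of functions.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic cycles which can be deformed into one another have the same homology class. The Griffiths group, consisting of the null-homologous cycles modulo algebraic equivalence, measures the failure of the converse. Griffiths \cite{Gr} found an element of infinite order in this group for a very general quintic threefold, and Clemens \cite{Cl} showed that its rank is infinite. Voisin gave an infinitesimal proof of Clemens' theorem \cite{Voi1}, and later extended the theorem to all non-rigid families of Calabi-Yau threefolds \cite{Voi2}.

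Certain Fano manifolds, called Fano-Calabi-Yau in \cite{FIK}, have the same kind of middle Hodge structure as a Calabi-Yau threefold. The smooth weighted complete intersections with this property form three families \cite{FIK,PS}:
\begin{itemize}
\item cubics $X_3\subseteq\PP^8$, of index $6$;
\item quartics $X_4\subseteq\PP(1^6,2)$, of index $4$;
\item intersections $X_{2.3}\subseteq\PP^7$ of a quadric and a cubic, of index $3$.
\end{itemize}
Albano and Collino \cite{AC} applied Voisin's method to $X_3$. Favero, Iliev and Katzarkov applied it to the other two families and compared the Griffiths groups with those of categories. We reprove their main result, \cite[Theorem 1.1]{FIK}, including the case of $X_3$.

\begin{theorem}\label{thm: main}
Let $X$ be a smooth member of one of the three families, let $s$ be its index, and put $\cA=\langle\cO_X,\dots,\cO_X(s-1)\rangle^\perp\subseteq\Db(X)$.
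\begin{enumerate}
\item $\Griff_\QQ(X)=\Griff_\QQ(\cA)$.
\item If $X$ is very general, this vector space has countably infinite dimension. It suffices that the coefficients of the equations of $X$ be algebraically independent over $\QQ$.
\item For $X_3$ and $X_4$, the category $\cA$ is Calabi-Yau of dimension $3$.
\item For $X_{2.3}$, the category $\cA$ has a localization $\cB$ which is Calabi-Yau of dimension $3$, and $\Griff_\QQ(\cA)$ surjects onto $\Griff_\QQ(\cB)$. If the quadric is smooth, one can choose $\cB$ to be proper and the surjection to be an isomorphism.
\end{enumerate}
\end{theorem}

Here Calabi-Yau is meant in the bimodule sense of Ginzburg and Kontsevich. For a proper category it implies that the Serre functor is $[3]$. All the categories in the theorem are proper, except for $\cB$ when the quadric is singular. In that case our $\cB$ is the category used in \cite{FIK}, for which only the bimodule statement holds; see Remark~\ref{rem: not proper}.

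The main assertion is (2). The earlier proofs treat each family separately. They use Voisin's formula for the infinitesimal invariant of a normal function, find a suitable tensor in the kernel of a multiplication map, and invert an $8\times8$ or $21\times21$ matrix containing a transcendental parameter. A monodromy argument then leads from the intermediate Jacobian to algebraic equivalence.

We need none of these steps. We integrate one differential form over a chain with boundary on a moving divisor. By Stokes' theorem, the integral is critical where the boundary is a Hodge class, and the critical value is then an Abel-Jacobi invariant. Along a suitable line of equations, a second derivative of the critical value is a nonzero multiple of $1/(t+c)$, plus a term which lies in a fixed finite-dimensional space. The infinitesimal invariant is designed to cancel this last term, but for proving infinite rank one can ignore it. Since $c$ takes infinitely many values as the Hodge class varies, (2) follows.

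Several ingredients come from earlier work. The construction of cycles by deforming Hodge classes on a Fermat section is Voisin's \cite{Voi1}, and \eqref{eq: pole} below is a counterpart of her formula. Albano and Collino used the Hodge conjecture for the section, a quadric close to our $q$, and the independence of simple fractions. Our model for $X_{2.3}$ is the resolved nodal cubic of \cite{FIK}. Potential functions for cycles on Calabi-Yau threefolds were studied by Clemens and Voisin \cite{Cl2}, and the description of Abel-Jacobi invariants as critical values of relative periods is familiar in open string mirror symmetry \cite{JS,LLY}. For (3) and (4) we use the simplest case of Kuznetsov's argument \cite{Kuz}, stated for quotients so as to allow a singular quadric. The proper category in (4) is his. Our contribution is the uniform proof of independence.

In \S\ref{sec: background} we collect the facts about cycles that we use. In \S\ref{sec: periods} we construct the cycles and express their invariants as critical values, and in \S\ref{sec: infinite} we prove that the rank is infinite. The categorical assertions are proved in \S\ref{sec: categories} and \S\ref{sec: CY}.

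\section{Background}\label{sec: background}

We work over $\CC$. Cycles and homology have rational coefficients, cohomology has complex coefficients, and $\Fil$ is the Hodge filtration.

\subsection{Griffiths groups and Abel-Jacobi invariants}
For a smooth projective variety $Z$, let $\Griff_n(Z)$ be the space of null-homologous $n$-cycles modulo algebraic equivalence, and let $\Griff_\QQ(Z)=\bigoplus_n\Griff_n(Z)$. These spaces are countable, since the Chow varieties of $Z$ have countably many components.

Fix a class $\eta\in\Fil^{n+2}H^{2n+1}(Z)$. Call a closed algebraic subset $B\subseteq Z$ \emph{small} if
\[
\Fil^{n+2}H^{2n}(B)=\Fil^{n+2}H^{2n+1}(B)=0.
\]
Every $B$ of dimension at most $n+1$ is small \cite[8.2.4]{De}. The functor $\Fil^{n+2}$ is exact on mixed Hodge structures. Hence, for small $B$, the class $\eta$ has a unique lift $\eta_B\in\Fil^{n+2}H^{2n+1}(Z,B)$. This gives the following description of one component of the Abel-Jacobi map.

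\begin{lemma}\label{lem: AJ}
There is a $\QQ$-linear map
\[
\AJ_\eta:\Griff_n(Z)\longrightarrow\CC/\eta\bigl(H_{2n+1}(Z)\bigr)
\]
such that $\AJ_\eta(C)=\eta_B(\Gamma)$ whenever $C$ is supported on a small subset $B$ and $\Gamma\in H_{2n+1}(Z,B)$ has boundary $[C]\in H_{2n}(B)$.
\end{lemma}

\begin{proof}
Two choices of $\Gamma$ differ by a class coming from $H_{2n+1}(Z)$. By uniqueness, the lifts $\eta_B$ are compatible with inclusions, so every $B$ gives the same value as the support of $C$. Taking unions of supports gives linearity. If $C$ is algebraically equivalent to zero, it is homologous to zero in some $B$ of dimension at most $n+1$, and we may take $\Gamma=0$.
\end{proof}

\subsection{Cubic sixfolds and quartic fourfolds}\label{sec: Y}
From now on $(n,d)$ is $(3,3)$ or $(2,4)$, and $e=d-2$. In both cases $2n+2+e=nd$. Let
\[
S=\CC[x_0,y_0,\dots,x_n,y_n]
\]
be the graded coordinate ring of $\PP^{2n+1}$, and let $\Omega$ be the standard generator of $\omega_{\PP^{2n+1}}(2n+2)$. Let $f\in S_d$ define a smooth hypersurface $Y$, with Jacobian ring $R$ and primitive cohomology $H_o^{2n}(Y)$. Griffiths' theory of residues \cite{Gr} gives:
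\begin{enumerate}
\item[(a)] $\Fil^{n+2}H^{2n}(Y)=0$, and $\Fil^{n+1}H^{2n}(Y)$ consists of the residues of the forms $h\Omega/f^n$ with $h\in S_e$;
\item[(b)] $p\mapsto\Res(p\Omega/f^{n+1})$ induces an isomorphism $R_{d+e}\cong H^{n,n}_o(Y)$.
\end{enumerate}
Write $\tau$ for the tube map, which is transpose to the residue up to a constant. By (a), a class $\lambda\in H_{2n}(Y)$ is a Hodge class if and only if
\begin{equation}\label{eq: Hodge}
\int_{\tau\lambda}\frac{h\Omega}{f^n}=0\qquad\text{for all }h\in S_e .
\end{equation}
To a primitive Hodge class $\lambda$ we attach the linear form
\[
L_\lambda(p)=-n\int_{\tau\lambda}\frac{p\Omega}{f^{n+1}},\qquad p\in S_{d+e},
\]
which factors through $R_{d+e}$ by (b). As in \cite{AC,FIK}, we use:
\begin{enumerate}
\item[(c)] the rational Hodge conjecture holds in the middle degree for every smooth quartic fourfold \cite{CM} and every smooth cubic sixfold \cite{Ste}.
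\end{enumerate}

\section{Relative periods, Noether-Lefschetz loci, and critical values}\label{sec: periods}

\subsection{A common model for the three families}
Let $M$ be the $\PP^1$-bundle over $\PP^{2n+1}$ obtained by adding a section at infinity to the total space of $\cO(e)$. Let $w$ be the fibre coordinate, of weight $e$, and let $H=\{w=0\}\cong\PP^{2n+1}$. Set
\[
(n,d,r)=(3,3,3),\quad(2,4,2),\quad(3,3,1)\qquad\text{for }X_3,\ X_4,\ X_{2.3}
\]
respectively, and let $V$ be the vector space of polynomials
\[
F(w)=f_0+f_1w+\dots+f_rw^r,\qquad f_j\in S_{d-je}.
\]
Note that $f_1$ is always a quadric. Such a polynomial defines a divisor $Z_F\subseteq M$ of degree $r$ on the fibres, and $Y_F=Z_F\cap H$ is the hypersurface $f_0=0$.

For $r>1$, the polynomial $F$ is the equation of $X_3$ or $X_4$ in $\PP(1^{2n+2},e)$, and $Z_F\cong X$ when the constant $f_r$ is nonzero. For $r=1$, the divisor $Z_F$ is the blow-up of $\PP^7$ along $X_{2.3}=\{f_0=f_1=0\}$, and the blow-up formula gives $\Griff_3(Z_F)\cong\Griff_2(X_{2.3})$. In all cases it is therefore enough to study $\Griff_n(Z_F)$.

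Fix $F_0=f+qw+\cdots\in V$, with $f_r\ne0$, for which $X$ and $Y=Y_{F_0}$ are smooth. Put $Z=Z_{F_0}$. In the rest of this section $F$ lies in a small ball around $F_0$. Then $Z_F$ is smooth and transverse to $H$, and we identify the homology of $(Z_F,Y_F)$ with that of $(Z,Y)$. The subset $Y_F$ is small, by (a) and because its odd cohomology vanishes.

\subsection{Relative periods}
Since $2n+2+e=nd$, the expression
\[
\omega_F=\frac{dw\wedge\Omega}{F^n}
\]
defines a rational form of top degree on $M$. Substituting $w=1/v$ and using $rn\geq2$, we see that its only pole is along $Z_F$. For $\Gamma\in H_{2n+1}(Z,Y)$, the tube $\tau\Gamma$ is a chain in $M\setminus Z$ with boundary in $H\setminus Y$. We orient tubes so that $\partial\tau=\tau\partial$. The same chain serves as a tube for all $F$ near $F_0$, and we define the \emph{relative period}
\[
\Pi_\Gamma(F)=\int_{\tau\Gamma}\omega_F .
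\]
It depends only on the class $\Gamma$, because $\omega_F$ is closed and restricts to zero on $H$. It is holomorphic in $F$ and linear in $\Gamma$. Thus the relative periods span a finite-dimensional complex space $\cP$ of holomorphic functions.

\begin{lemma}\label{lem: filtration}
The linear form $\Gamma\mapsto\Pi_\Gamma(F)$ lies in $\Fil^{n+2}H^{2n+1}(Z_F,Y_F)$.
\end{lemma}

\begin{proof}
The cohomology of $(M\setminus Z_F,H\setminus Y_F)$ is computed by the mapping fibre of either of the restriction maps
\[
\Omega^\bullet_M(\log Z_F)\to\Omega^\bullet_H(\log Y_F),\qquad
\Omega^\bullet_M(*Z_F)\to\Omega^\bullet_H(*Y_F).
\]
Filter logarithmic forms by degree. Put a meromorphic $j$-form in level $p$ if $j\geq p$ and its pole has order at most $j-p+1$. On each of $M$ and $H$, the inclusion of logarithmic forms in meromorphic forms is a filtered quasi-isomorphism \cite[3.1.11]{De}. The same therefore holds for the two mapping fibres. The cocycle $(\omega_F,0)$ has degree $2n+2$ and a pole of order $n$, so its class lies in level $n+3$. The residue of logarithmic forms lowers the level by one, and is transpose to $\tau$ up to a constant.
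\end{proof}

Let $\eta_F\in\Fil^{n+2}H^{2n+1}(Z_F)$ be the image of this linear form. By the uniqueness of lifts,
\begin{equation}\label{eq: lift}
(\eta_F)_{Y_F}(\Gamma)=\Pi_\Gamma(F).
\end{equation}

\subsection{Critical values}
Let $\lambda\in H_{2n}(Y)$ be a primitive Hodge class. By the Lefschetz theorem and the blow-up formula, $H^{2n}(Z)$ is spanned by products of divisor classes. As $b_2(Y)=1$, these all vanish on $\lambda$. We may therefore choose $\Gamma\in H_{2n+1}(Z,Y)$ with $\partial\Gamma=\lambda$.

For $g\in S_e$ put $F^g(w)=F(w+g)$. The translation $w\mapsto w+g$ is an automorphism of $M$ which identifies $(Z_{F^g},\eta_{F^g})$ with $(Z_F,\eta_F)$. It carries $Y_{F^g}=\{F(g)=0\}$ to the divisor $w=g$ of $Z_F$. Near $(F_0,0)\in V\times S_e$, define
\[
\Phi(F,g)=\Pi_\Gamma(F^g).
\]
We write $\delta_h$ for the derivative with respect to $g$ in the direction $h\in S_e$, and $\partial_a$ for the derivative with respect to $F$ in the direction $a\in S_d\subseteq V$. The form $\delta_h\omega_{F^g}$ is the exterior derivative of $h\Omega/(F^g)^n$, so Stokes' theorem gives
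\begin{equation}\label{eq: Stokes}
\delta_h\Phi(F,g)=\int_{\tau\lambda}\frac{h\Omega}{F(g)^n}.
\end{equation}
By \eqref{eq: Hodge}, the critical points of $\Phi(F,\cdot)$ are exactly those $g$ for which $\lambda$ is a Hodge class on $Y_{F^g}$. At any point $(F,0)$ with $f_0=f$, we obtain from \eqref{eq: Stokes}
\begin{equation}\label{eq: Hessian}
\delta_h\Phi=0,\qquad
\delta_{h'}\delta_h\Phi=L_\lambda(f_1hh'),\qquad
\partial_a\delta_h\Phi=L_\lambda(ah).
\end{equation}

Call a linear form $L$ on $S_{d+e}$ \emph{nondegenerate} if the bilinear form $L(qhh')$ on $S_e$ is nondegenerate. Suppose that $L_\lambda$ is nondegenerate. By the implicit function theorem, $\Phi(F,\cdot)$ has a unique critical point $g(F)$ near $0$, depending holomorphically on $F$ near $F_0$. We denote the critical value by
\[
W_\Gamma(F)=\Phi(F,g(F)).
\]

\begin{proposition}\label{prop: cycle}
For every $F$ near $F_0$ there is a class $C\in\Griff_n(Z_F)$ such that $\AJ_{\eta_F}(C)$ is represented by $W_\Gamma(F)$.
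\end{proposition}

\begin{proof}
Put $g=g(F)$. Then $\lambda$ is a Hodge class on $Y_{F^g}$, so by (c) it is the class of a cycle $C$. Since $\lambda=\partial\Gamma$, this cycle is null-homologous in $Z_{F^g}\cong Z_F$. By Lemma~\ref{lem: AJ} and \eqref{eq: lift}, its invariant is $\Pi_\Gamma(F^g)$.
\end{proof}

\section{The Griffiths groups of $X_3$, $X_4$ and $X_{2.3}$}\label{sec: infinite}

\subsection{Cycles on the Fermat hypersurface}
Put
\[
f=\sum_{i=0}^n(x_i^d+y_i^d),\qquad u_i=x_iy_i,\qquad q=\sum_{i=0}^nu_i .
\]
For $r>1$ we take $F_0=f+qw+\kappa w^r$ with $\kappa$ general. The members of this pencil are smooth along its base locus $Y$, so $X$ is smooth by Bertini's theorem. For $r=1$ we take $F_0=f+qw$. At a singular point of $\{f=q=0\}$ we would have $y_i=\mu x_i^2$ and $x_i=\mu y_i^2$ for all $i$ and some $\mu\neq0$. Then for each $i$ either $x_i=y_i=0$ or $u_i=\mu^{-2}$, which contradicts $q=0$. So \S\ref{sec: periods} applies in all three cases.

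The Jacobian ring $R$ of $f$ has as a basis the monomials with all exponents at most $e$. Let $E$ be the space of linear forms on $R_{d+e}$ which vanish on every monomial that is not a monomial in $u_0,\dots,u_n$.

\begin{lemma}\label{lem: classes}
There are primitive Hodge classes $\lambda_1,\lambda_2,\dots$ on $Y$ such that the forms $L_j=L_{\lambda_j}$ lie in $E$, are nondegenerate, satisfy $L_j(u_0^eu_1)\neq0$, and give distinct nonzero numbers
\[
c_j=L_j(u_0^eq)/L_j(u_0^eu_1).
\]
\end{lemma}

\begin{proof}
The space $H_o^{n,n}(Y)$ is spanned by rational classes \cite[Proposition 11]{Be}. Indeed, the monomial basis shows that $\mu_d^{2n+2}$ splits $H_o^{2n}(Y)$ into lines with distinct characters. These lines are defined over the imaginary quadratic field $\QQ(\mu_d)$. The space $H_o^{n,n}(Y)$ is a sum of such lines and is stable under complex conjugation, so it is defined over $\QQ$.

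By (b), the forms $L_\lambda$ thus make up a rational structure on $R_{d+e}^\vee$. It is preserved by the group $\mu_d^{n+1}$ acting by $(x_i,y_i)\mapsto(\zeta_ix_i,\zeta_i^{-1}y_i)$, since this group fixes $f$ and $\Omega$. The space of invariants is $E$. Hence the forms $L_\lambda$ which lie in $E$ are Zariski dense in $E$.

Nondegeneracy is a Zariski open condition on $E$. We check that it holds for the form $L$ with value $1$ on every basis monomial in the $u_i$. Let $h\in S_e$ be a monomial other than the $u_i$. The only monomial of $S_e$ which can pair nontrivially with $h$ is the monomial $\bar h$ obtained by exchanging $x$ and $y$, and $L(qh\bar h)$ is $2$ or $3$. The $u_i$ belong to $S_e$ only when $d=4$. They then span an orthogonal summand, whose $3\times3$ matrix has entries $2$ on the diagonal and $3$ elsewhere, and is invertible.

Finally, $u_0^eq=u_0^eu_1+\dots+u_0^eu_n$ in $R$, and $n\geq2$. So $L(u_0^eq)/L(u_0^eu_1)$ is a nonconstant rational function on $E$, and it takes infinitely many values on any Zariski dense set.
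\end{proof}

\subsection{Infinite generation}
Choose $\Gamma_j$ with $\partial\Gamma_j=\lambda_j$. Put
\[
F_t=F_0+tu_1w,\qquad a=u_1x_0^e,\qquad b=u_1y_0^e .
\]

\begin{lemma}\label{lem: pole}
For each $j$ and all small $t$,
\begin{equation}\label{eq: pole}
\partial_a\partial_b\bigl(W_{\Gamma_j}-\Pi_{\Gamma_j}\bigr)(F_t)=-\frac{L_j(u_0^eu_1)}{t+c_j}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. The polynomial $F_t$ has $f_0=f$ and $f_1=q+tu_1$. Thus $g(F_t)=0$, and \eqref{eq: Hessian} holds at $(F_t,0)$. Differentiating $\delta_h\Phi(F,g(F))=0$, we find that $\dot g=(\partial_ag)(F_t)$ is the unique solution of
\[
L\bigl(h\,(a+(q+tu_1)\dot g)\bigr)=0\qquad\text{for all }h\in S_e .
\]
This solution is $\dot g=-x_0^e/(t+c)$. Indeed, since $L\in E$, the only monomial to be tested is $h=y_0^e$, and for it the equation follows from the definition of $c$.

Since $g(F)$ is a critical point, $\partial_bW_\Gamma(F)=(\partial_b\Phi)(F,g(F))$. Differentiating once more and using \eqref{eq: Hessian}, we get
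\[
\partial_a\partial_bW_\Gamma(F_t)=\partial_a\partial_b\Pi_\Gamma(F_t)+L(b\dot g),
\]
which is \eqref{eq: pole}.
\end{proof}

\begin{theorem}\label{thm: infinite}
If the coefficients of $F\in V$ are algebraically independent over $\QQ$, then $\Griff_n(Z_F)$ has infinite dimension.
\end{theorem}

\begin{proof}
The functions \eqref{eq: pole} have distinct poles, so the germs $W_{\Gamma_j}-\Pi_{\Gamma_j}$ at $F_0$ are linearly independent. Since $\cP$ has finite dimension, the $W_{\Gamma_j}$ span an infinite-dimensional space modulo $\cP$.

Given $N$, choose $W_1,\dots,W_N$ among them which are independent modulo $\cP$, and a ball around $F_0$ on which Proposition~\ref{prop: cycle} holds for each. The countably many holomorphic functions
\[
m_1W_1+\dots+m_NW_N-\Pi_\gamma,\qquad 0\neq m\in\QQ^N,\quad\gamma\in H_{2n+1}(Z),
\]
are nonzero. By Baire's theorem, the ball contains a point $F'$ with algebraically independent coefficients at which none of them vanishes. By Lemma~\ref{lem: AJ}, the $N$ cycles on $Z_{F'}$ given by Proposition~\ref{prop: cycle} are independent modulo algebraic equivalence.

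Some automorphism of $\CC$ carries $F'$ to $F$, and conjugation preserves algebraic equivalence. So the space of $n$-cycles on $Z_F$ modulo algebraic equivalence has dimension at least $N$ for every $N$. It contains $\Griff_n(Z_F)$ with finite codimension.
\end{proof}

\section{Griffiths groups of categories}\label{sec: categories}

Let $\Db(X)$ be the bounded derived category of coherent sheaves. The Chern character identifies $\Griff_\QQ(X)$ with the space of null-homologous classes in $K_0(X)_\QQ$ modulo algebraic equivalence. We use the definitions of \cite{FIK}.

\begin{definition}\label{def: Griff}
For a thick subcategory $\cN\subseteq\Db(X)$, the space $\Griff_\QQ(\cN)$ is the intersection of $\Griff_\QQ(X)$ with the span of the classes of objects of $\cN$. For the quotient category one sets
\[
\Griff_\QQ(\Db(X)/\cN)=\Griff_\QQ(X)/\Griff_\QQ(\cN).
\]
\end{definition}

\begin{lemma}\label{lem: exceptional}
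If $\cN$ is generated by an exceptional collection $E_1,\dots,E_m$, then $\Griff_\QQ(\cN^\perp)=\Griff_\QQ(X)$ and $\Griff_\QQ(\cN)=0$.
\end{lemma}

\begin{proof}
Write $z\in\Griff_\QQ(X)$ as $z'+\sum\alpha_i[E_i]$, with $z'$ in the span of $\cN^\perp$. If $z\in\Griff_\QQ(\cN)$ we may take $z'=0$. We have $\chi(E_j,z')=0$ by orthogonality and $\chi(E_j,z)=0$ by Riemann-Roch. The matrix $\chi(E_j,E_i)$ is unitriangular, so all $\alpha_i$ vanish.
\end{proof}

\section{Calabi-Yau categories for Fano-Calabi-Yaus}\label{sec: CY}

Categories and their quotients carry their standard dg enhancements. We regard bimodules as functors on the derived categories of dg modules.

\begin{definition}\label{def: CY}
A homologically smooth dg category $\cB$ is \emph{Calabi-Yau of dimension $3$} if its inverse dualizing bimodule $\Theta_\cB=\operatorname{RHom}_{\cB^{\mathrm e}}(\cB,\cB^{\mathrm e})$ is isomorphic to $\cB[-3]$.
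\end{definition}

If $\cB$ is also proper, then $\Theta_\cB$ is the inverse of the Serre functor. In particular, for $\Db(X)$ it is $\Theta_X=-\otimes\omega_X^{-1}[-\dim X]$.

Let $\cB=\Db(X)/\cN$. Let $\pi$ be the quotient functor from $\mathrm D_{\mathrm{qc}}(X)$ to the derived category of $\cB$-modules, and let $\rho$ be its right adjoint. Then $\pi$ preserves direct sums, $\pi\rho\cong\mathrm{id}$, and the image of $\rho$ is the right orthogonal of $\cN$ in $\mathrm D_{\mathrm{qc}}(X)$. A localization of a smooth dg category is smooth, and its inverse dualizing bimodule is the induced one \cite[Proposition 3.10(c)]{Ke}. Thus
\begin{equation}\label{eq: Keller}
\Theta_\cB\cong\pi\circ\Theta_X\circ\rho .
\end{equation}

Now let $X$ be any smooth $X_3$, $X_4$ or $X_{2.3}$. Let $P$ be, respectively, $\PP^8$, the stack $\PP(1^6,2)$, or the quadric containing $X$, and let $k=2,1,1$. Then $i:X\to P$ is a divisor in $|\cO_P(d)|$, and
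\[
\omega_X=\cO_X(-kd),\qquad\dim X=2k+3 .
\]

\begin{proposition}\label{prop: CY}
Let $\cC\subseteq\Db(P)$ be generated by an exceptional collection of vector bundles, and suppose that $\cC(jd)\subseteq{}^\perp\cC$ for $1\leq j\leq k$. Let $\cN\subseteq\Db(X)$ be the thick subcategory generated by $i^*({}^\perp\cC)$. Then $\cB=\Db(X)/\cN$ is Calabi-Yau of dimension $3$.
\end{proposition}

\begin{proof}
Let $G$ lie in the image of $\rho$. By adjunction, $i_*G$ is right orthogonal to ${}^\perp\cC$. Its left mutation through $\cC$ is then right orthogonal to $\cC$ and to the perfect complexes in ${}^\perp\cC$. Together these generate all perfect complexes, so the mutation is zero. Hence $i_*G$ is an iterated extension of direct sums of objects of $\cC$. By hypothesis, $\pi$ therefore annihilates $(i^*i_*G)(jd)$ for $1\leq j\leq k$.

The divisor $X$ gives the standard triangle of kernels
\[
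i^*i_*\longrightarrow\mathrm{id}\longrightarrow(-d)[2].
\]
Twisting it by $\cO_X(jd)$, we obtain isomorphisms of bimodules
\[
\pi\circ(jd)\circ\rho\;\cong\;\pi\circ((j-1)d)\circ\rho\,[2],\qquad1\leq j\leq k .
\]
By \eqref{eq: Keller}, it follows that $\Theta_\cB\cong\pi\circ(kd)\circ\rho\,[-2k-3]\cong[-3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We have $s=kd$. By Kodaira vanishing, the collection $\cO_X,\dots,\cO_X(s-1)$ is exceptional. Let $\cN_0$ be the subcategory it generates, so that $\cA\simeq\Db(X)/\cN_0$. Lemma~\ref{lem: exceptional} gives (1). Theorem~\ref{thm: infinite} and the countability of Griffiths groups give (2).

We apply Proposition~\ref{prop: CY} to $\cC=\langle\cO(-d),\dots,\cO(-1)\rangle$. Its hypotheses hold, even when $P$ is a singular quadric, because $H^*(P,\cO)=\CC$ and $H^*(P,\cO(-j))=0$ for $0<j<s+d$. For $X_3$ and $X_4$, Beilinson's theorem and its weighted version \cite{AKO} say that $\cO(-d),\dots,\cO(s-1)$ generate $\Db(P)$. So $\cN=\cN_0$, which proves (3). For $X_{2.3}$ we have $\cN\supseteq\cN_0$. Thus $\cB$ is a localization of $\cA$, and Definition~\ref{def: Griff} gives the surjection in (4).

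Suppose finally that the quadric $P$ is smooth, with spinor bundles $\cS_\pm$. It has Kapranov's full exceptional collection \cite{Ka}
\[
\cO(-3),\ \cO(-2),\ \cO(-1),\ \cS_+,\ \cS_-,\ \cO,\ \cO(1),\ \cO(2).
\]
By the sequences $0\to\cS_\mp\to\cO^8\to\cS_\pm(1)\to0$, mutating $\cS_-$ to the right end turns it into a shift of $\cS_+(3)$. Hence, as in \cite{Kuz},
\[
\Db(P)=\langle\cC',\cC'(3)\rangle,\qquad\cC'=\langle\cO(-3),\cO(-2),\cO(-1),\cS_+\rangle .
\]
Apply Proposition~\ref{prop: CY} to $\cC'$. Since $\Hom^*(\cC'(3),\cC')=0$, the resolution $\cO_P(-3)\to\cO_P$ of $\cO_X$ shows that $i^*$ is fully faithful on $\cC'(3)$. So $\cN\supseteq\cN_0$ is now generated by an exceptional collection. Therefore $\cB\simeq\cN^\perp$ is proper, and $\Griff_\QQ(\cB)=\Griff_\QQ(X)$ by Lemma~\ref{lem: exceptional}.
\end{proof}

\begin{remark}\label{rem: not proper}
We compare (4) with \cite{FIK}; this is not needed for the proof. Let $T$ be the homogeneous coordinate ring of the quadric and $f_0$ the cubic. Orlov's equivalence \cite{Or} identifies $\cA$ with the graded singularity category of $T/(f_0)$. It identifies the category $\cB$ obtained from $\cC$ with the quotient by the objects coming from $T$, which is the category of factorizations used in \cite{FIK}. Morphisms in it are obtained from graded $\Ext$ groups over $T/(f_0)$ by inverting the Eisenbud operator of $f_0$. As $T$ is Koszul, this gives $\Hom_\cB(\CC,\CC[j])\cong\Ext^{3j}_T(\CC,\CC)$ for the residue field $\CC$. This space is nonzero exactly when $j\geq0$. So that category is not proper and $[3]$ is not a Serre functor for it. Its Calabi-Yau property has to be understood as in Definition~\ref{def: CY}.
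\end{remark}

\end{document}
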